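# When is a moduli space of sheaves on a K3 surface the surface itself? Higher Picard number and Nikulin's critical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin determined when a two-dimensional moduli space $M_X(v)$ of sheaves on a K3 surface $X$ is isomorphic to $X$, for general $X$ of Picard number $\rho\le2$. We give a necessary and sufficient condition for every $X$ with $\rho\ge3$. For general such $X$ we show that an isomorphism, if one exists, can be composed of a bounded number of universal isomorphisms. We also solve Nikulin's two problems on critical Picard lattices. We characterize these lattices, lower the bound on their rank from 12 to the sharp value 4, and determine which ranks occur for each type of Mukai vector.

## 1. Introduction

Let $X$ be a complex projective K3 surface and $\Lambda=H^2(X,\mathbb Z)$. Let $N=N(X)$ be its Picard lattice, of rank $\rho$, and $T$ its transcendental lattice. The group $G$ of Hodge isometries of $T$ is finite cyclic. We call $X$ *general* if $G=\{\pm1\}$; this is automatic for odd $\rho$. All lattices are even, and $Q(x)=x^2/2$.

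A *Mukai vector* will mean a primitive vector $v=(r,H,s)\in\mathbb Z\oplus N\oplus\mathbb Z$ with $Q(H)=rs$ and, unless stated otherwise, $r,s\ge1$. The moduli space $M_X(v)$ of stable sheaves, for a generic polarization, is a K3 surface. Call $v$ *fine* if $\gcd(r,s,H\cdot N)=1$. By Mukai [Mu], this is necessary for $M_X(v)\cong X$.

The operations

$$T_Dv=(r,\;H+rD,\;s+H\cdot D+rQ(D)),\qquad \delta v=(s,H,r),\qquad \nu_xv=(r,xH,x^2s),$$

where $D\in N$, $x>0$ and $\gcd(x,r)=1$, do not change $M_X(v)$. They give the *universal isomorphisms* of [MN]. There is also *Tyurin's isomorphism* $M_X(r,h,\pm1)\cong X$. Put

$$F_v(x,D)=sx^2+x\,(H\cdot D)+rQ(D)=Q(xH+rD)/r,\qquad (x,D)\in\mathbb Z\times N .$$

### 1.1. Previous results

1. The main theorem of Nikulin [N2], as simplified in [MN] and [N3], is the following. One may assume $H$ primitive. Then $M_X(v)\cong X$ if $F_v$ or $F_{\delta v}$ takes a value $\pm1$. This is necessary when $X$ is general and $\rho\le2$. In that case Madonna and Nikulin [MN] obtain an isomorphism by composing universal isomorphisms with Tyurin's.

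2. In [N3] Nikulin shows that this condition is not necessary for $\rho=3$. He introduces *critical* lattices (see §1.3), proves that their rank is at most 12, and gives an example of rank 3. His Problems 5.1 and 5.2 ask for a description of all critical lattices, and for the exact bound on their rank for each type of $v$. The second was solved there only for types whose bound is 1.

3. For arbitrary $\rho$ there are reformulations by rational reflections [N4], double cosets [HLOY] and cusps [Ma]. For $\rho\ge3$ the double cosets can be counted by the theory of Miranda and Morrison [MM]. These results do not give numerical conditions on $v$ for $M_X(v)\cong X$.

To my knowledge these are the best previous results. Theorems A–D below are the new ones.

### 1.2. The criterion

Put $U_p=\mathbb Z_p^\times/\mathbb Z_p^{\times2}$ and $\Gamma_p=\{\pm1\}\times U_p$, so that $U_2=\{1,3,5,7\}$. Let $V_p=V_p(N)\subset U_p$ be the set of classes of unit values of $Q$ on $N_p=N\otimes\mathbb Z_p$. Define a subgroup

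$$\Sigma_p=(\{1\}\times\Sigma_p^+)\cup(\{-1\}\times\Sigma_p^-)\subset\Gamma_p$$

by the first applicable row of the following table.

| Case | $\Sigma_p^+$ | $\Sigma_p^-$ |
|---|---|---|
| $p=2$ and $\#V_2=3$ | $V_2V_2=U_2$ | $U_2$ |
| $V_p\neq\emptyset$ | $V_pV_p$ | $V_p$ |
| $p=2$ and $x\cdot y\equiv2 \pmod 4$ for some $x,y\in N$ | $U_2$ | $\emptyset$ |
| $p=2$ and $x\cdot y\not\equiv Q(x)Q(y)\pmod 8$ for some $x,y\in N$ | $\{1,5\}$ | $\emptyset$ |
| otherwise | $\{1\}$ | $\emptyset$ |

In the first two rows, $\Sigma_p$ is the group generated by $\{-1\}\times V_p$.

Let $k_p$ be the rank of the Gram matrix modulo $p$. A unimodular binary $\mathbb Z_p$-lattice represents all units, so $k_p\ge2$ implies $V_p=U_p$ and $\Sigma_p=\Gamma_p$. Hence, for $\rho\geq 3$, only primes with $p^{\rho-1}\mid\det N$ matter below.

For signs $\epsilon,\eta$ consider the condition

$$C(\epsilon,\eta):\qquad (\epsilon,\eta r)\in\Sigma_p\ \text{ for all }p\nmid r,\qquad (-\epsilon,\eta s)\in\Sigma_p\ \text{ for all }p\nmid s .$$

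**Theorem A.** *Let $\rho\ge3$ and $4\nmid\#G$. The following are equivalent.*

1. *$M_X(v)\cong X$.*
2. *$v$ is fine and $C(\epsilon,\eta)$ holds for some signs $\epsilon,\eta$.*
3. *$T_{D_3}\,\nu_x\,\delta\,T_{D_2}\,\delta\,T_{D_1}\,\delta^j\,v=(r',h,\pm1)$ for some $D_1,D_2,D_3$, $x$ and $j\in\{0,1\}$.*

*The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold for any $G$.*

The next theorem removes the hypothesis on $G$ and compares two moduli spaces. Let

$$E(N)=\Big(\prod_p\Gamma_p/\Sigma_p\Big)\Big/\{\pm1\}^2$$

be the Miranda–Morrison group, where $\{\pm1\}^2$ maps diagonally. For fine $v$, let $c(v)\in E(N)$ be the class with components

$$c_p(v)=\begin{cases}(1,r)&p\nmid r,\\ (-1,s)&p\mid r,\ p\nmid s,\\ (1,1)&p\mid\gcd(r,s).\end{cases}$$

Each $g\in G$ extends to an isometry of $\Lambda_p$ for every $p$. The determinants and spinor norms of these extensions define a homomorphism $\omega:G\to E(N)$; see §4.

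**Theorem B.** *Let $X$ be any projective K3 surface with $\rho\ge3$, and let $v,w$ be fine. Then*

$$M_X(v)\cong M_X(w)\iff c(v)c(w)\in\omega(G).$$

*In particular, $M_X(v)\cong X$ if and only if $c(v)\in\omega(G)$. The group $\omega(G)$ has order at most 2, and is trivial if $4\nmid\#G$.*

We do not treat non-general surfaces with $\rho=2$. They play no role in what follows.

### 1.3. Critical lattices

Fix a *type* $(r,s,d)$, with $\gcd(r,s,d)=1$ and $d^2\mid rs$. Consider pairs $H\in N$ where $N$ is a hyperbolic lattice that embeds primitively in the K3 lattice, $Q(H)=rs$, and $H/d$ is primitive in $N$.

Call the pair *good* if $M_X(r,H,s)\cong X$ whenever $N$ is primitively embedded in $N(X)$. Following [N3], call it *critical* if it is good and no primitive sublattice of smaller rank containing $H$ is good. Critical lattices describe the maximal Noether–Lefschetz loci on which $M_X(v)\cong X$.

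Put $d_1=\gcd(r,d)$ and $d_2=\gcd(s,d)$. Then

$$(r,H,s)=\nu_{d_2}\,\delta\,\nu_{d_1}\,\delta\,(r/d_1^2,\;H/d,\;s/d_2^2).$$

So it suffices to treat $d=1$. In Theorems C and D, $H$ is primitive and the type is written $(r,s)$.

**Theorem C.** *A critical lattice has rank at most 4.*

*A pair of rank 3 is critical if and only if $v$ is fine, some $C(\epsilon,\eta)$ holds, and neither $F_v$ nor $F_{\delta v}$ takes a value $\pm1$.*

*A pair of rank 4 is critical if and only if $v$ is fine and, after possibly interchanging $r$ and $s$, the following hold:*

* *(C1) $r$ is odd, $4\mid s$, $\#V_2=3$, and $H\cdot x\equiv s\pmod 8$ whenever $Q(x)$ is odd.*
* *(C2) $C(\epsilon,\eta)$ holds for exactly one pair of signs, and for this pair $\epsilon=-1$ and $\eta r\notin V_2$.*

**Theorem D.** *If $r=1$ or $s=1$, the only critical lattice is $\mathbb ZH$. Otherwise rank 1 does not occur, rank 2 does, and ranks 3 and 4 occur as follows.*

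*Rank 3 occurs if and only if, after possibly interchanging $r$ and $s$, both of these hold:*

* *(a) $s$ is not a square, or some prime $q\not\equiv1\pmod4$ divides $s$ but not $r$.*
* *(b) $r$ is not a square, or $-s$ is a square modulo some prime $q'$ that divides $r$ but not $s$. Here $q'=2$ is allowed.*

*Rank 4 occurs if and only if, after possibly interchanging $r$ and $s$, we have $r$ odd, $4\mid s$, and one of these holds:*

* *(c) $s$ or $-s$ is a square modulo some prime $p_0$ that divides $r$ but not $s$.*
* *(d) $r$ is not a square; and either $rs$ is not a square, or one of $\pm r$ is a non-square modulo some odd prime $p_0$ that divides $s$ but not $r$.*

For example, the largest rank is 2 for the types $(4,4)$ and $(9,49)$. It is 3 for $(2,2)$, $(5,13)$ and $(9,25)$, and it is 4 for $(3,4)$.

**Example.** Let $(r,s)=(3,4)$, and let $H$ be the first basis vector of

$$N=\begin{pmatrix}24&12\\12&-6\end{pmatrix}\oplus\langle-12\rangle\oplus\langle-12\rangle .$$

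Only 2 and 3 divide $\det N$. We have $V_2=\{1,5,7\}$, and $\Sigma_3$ is trivial. So $C(-1,1)$ holds and the other three conditions fail. Conditions (C1) and (C2) are satisfied, and $N$ is critical of rank 4.

## 2. Standard facts

**K3 surfaces** (see [Mu], [Hu]). Two K3 surfaces are isomorphic if and only if their second cohomology lattices are Hodge isometric. There is a Hodge isometry $H^2(M_X(v),\mathbb Z)\cong v^\perp/\mathbb Zv$, with $v^\perp$ taken in the Mukai lattice. Every even hyperbolic lattice of rank at most 10 embeds primitively in the K3 lattice. Every primitive hyperbolic sublattice of the K3 lattice of rank at most 19 is the Picard lattice of a general K3 surface.

**Gluing** ([N1, §1.5 and Theorem 1.9.5]). Let

$$K_p=\{g\in O(N_p):(g-1)N_p^*\subset N_p\}.$$

This is the group of isometries of $\Lambda_p$ that fix $T_p$ pointwise. The group $O(N_p)$ surjects onto the isometry group of the discriminant form of $N_p$. Consequently every isometry of $T_p$ extends to $\Lambda_p$.

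**Spinor norms.** Write $\sigma_x$ for the reflection in $x$. Let $\mathrm{ds}=(\det,\theta)$ be the homomorphism on an orthogonal group given by $\mathrm{ds}(\sigma_x)=(-1,Q(x))$, with second entry taken modulo squares. Over $\mathbb Q_p$, in dimension at least 3, every square class is the spinor norm $\theta$ of a rotation [OM, 91:6].

Let $W=L\otimes\mathbb Q$, where $L$ is indefinite of rank at least 3. Then $\mathrm{ds}$ maps $O(W)$ onto $\{\pm1\}\times\mathbb Q^\times/\mathbb Q^{\times2}$, and its kernel satisfies strong approximation [OM, 101:8 and 104:4]. Together these give:

> **(SA)** Let $\Omega_p\subset O(W\otimes\mathbb Q_p)$ be open sets that contain $O(L_p)$ for almost all $p$. Some $f\in O(W)$ lies in every $\Omega_p$ if and only if some $\tau\in\{\pm1\}\times\mathbb Q^\times/\mathbb Q^{\times2}$ lies in every $\mathrm{ds}(\Omega_p)$.

**Primes.** Quadratic reciprocity and Dirichlet's theorem give:

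> **(P)** If $a,b$ are nonzero integers and neither $b$ nor $ab$ is a square, then infinitely many primes satisfy $\left(\frac ap\right)=1$ and $\left(\frac bp\right)=-1$.

## 3. The local groups

Miranda and Morrison [MM] computed $\mathrm{ds}(K_p)$ from Jordan decompositions. We need a description by vectors, so we give a direct proof by a Cartan–Dieudonné induction. Put

$$n(x,y)=1+x\cdot y+Q(x)Q(y).$$

**Lemma 1.** *We have $\mathrm{ds}(K_p)=\Sigma_p$. If $M\subset N$ is a sublattice, then $\Sigma_p(M)\subset\Sigma_p(N)$.*

*Proof.* If $x\in N_p$ and $Q(x)$ is a unit, then $\sigma_x\in K_p$.

Next let $x,y\in N_p$ satisfy $Q(x)\equiv x\cdot y\equiv0\pmod p$, and put $n=n(x,y)$, a unit. In the Clifford algebra of $Q$ we have $(1+xy)(1+yx)=n$. Conjugation by $1+xy$ is the map

$$R_{x,y}(z)=z+\frac{y\cdot z}{n}\big((1+x\cdot y)x-Q(x)y\big)-\frac{x\cdot z}{n}\big(y+Q(y)x\big).$$

Thus $R_{x,y}\in K_p$ and $\mathrm{ds}(R_{x,y})=(1,n)$.

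*These elements generate $K_p$.* Let $1\ne g\in K_p$ and $I=(g-1)N_p^*\subset N_p$. The fixed space of $g$ is $I^\perp$. Note that $x=g\xi-\xi$ satisfies $x\cdot\xi=-Q(x)$.

If some $x=g\xi-\xi\in I$ has unit $Q(x)$, then $\sigma_x\xi=g\xi$.

Otherwise $Q(I)$ and $I\cdot I$ lie in $p\mathbb Z_p$. Take $k$ maximal with $I\subset p^kN_p$. Choose $y\in p^{-k}I$ primitive in $N_p$, and $\xi\in N_p^*$ with $\xi\cdot y=1$. Put $x=g\xi-\xi$. Then $p\mid Q(x)$. Also $p\mid x\cdot y$, because $x,y\in I$ if $k=0$, and $x\in pN_p$ if $k>0$. The formula gives $R_{x,y}\xi=\xi+x=g\xi$.

In both cases we have a generator $g_1$ that fixes $I^\perp$ and satisfies $g_1\xi=g\xi$ with $\xi\notin I^\perp$. So $g_1^{-1}g$ has a larger fixed space than $g$, and induction proves the claim.

Hence $\mathrm{ds}(K_p)$ is generated by $\{-1\}\times V_p$ and the elements $(1,n(x,y))$ above. This description is monotone in the lattice. It remains to compare it with the table.

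For odd $p$, each $n$ is a square, as required.

Let $p=2$ and $V_2=\emptyset$, so that all pairs $x,y$ are allowed. If $x\cdot y\equiv2\pmod4$, the classes $n(\pm x,y)$ are 3 and 7, and they generate $U_2$. If there is no such pair, then $n\in\{1,5\}$, with $n=5$ exactly when $x\cdot y\not\equiv Q(x)Q(y)\pmod8$. This agrees with the table.

Let $p=2$ and $V_2\ne\emptyset$. We must show that $n$ lies in the group $A=V_2V_2$. If some inner product is odd, then $k_2\ge2$ and $A=U_2$. If $Q(y)$ is odd, use $nQ(y)=Q(y+Q(y)x)$.

So assume that $Q(y)$ and all inner products are even. Choose $e$ with $u=Q(e)$ odd. Put

$$\alpha=Q(x)+e\cdot x,\quad \beta=Q(y)+e\cdot y,\quad t=x\cdot y,\quad m=u(u+\alpha+\beta).$$

Then $\alpha,\beta,t$ are even, and $A$ contains

$$\pi=Q(e+x)\,Q(e+y)\,Q(e)\,Q(e+x+y)=(m+\alpha\beta)(m+ut)\equiv1+mut+\alpha\beta\pmod 8 .$$

Since $\pi\equiv n\pmod4$, we are done if $5\in A$.

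Suppose $5\notin A$. Whenever $Q(e')$ is odd and $Q(z)$ is even, the odd numbers $Q(e'\pm z)$ agree modulo 4, hence modulo 8. So $4\mid e'\cdot z$. Taking $e'=e$ and $e'=e+x$ shows that 4 divides $e\cdot x$, $e\cdot y$ and $t$. Then $\pi\equiv n\pmod8$. ∎

## 4. Proof of Theorem B

In the next two paragraphs we allow any $s\ne0$. A vector $(a,x,b)$ of the Mukai lattice lies in $v^\perp$ when $x\cdot H=as+br$. The map $(a,x,b)\mapsto x-aH/r$ identifies $v^\perp/\mathbb Zv$, with its form and Hodge structure, with the unimodular lattice

$$\Lambda_v=\{x-aH/r:\ x\in\Lambda,\ a\in\mathbb Z,\ x\cdot H\equiv as \bmod r\}\subset\Lambda\otimes\mathbb Q .$$

Direct substitution gives $\Lambda_{T_Dv}=\Lambda_{\nu_xv}=\Lambda_v$.

We also have $\sigma_H(x-aH/r)=x-bH/s$. Thus $\sigma_H\Lambda_v=\Lambda_{\delta v}$ for $s>0$, and $\sigma_H\Lambda_v=\Lambda$ for $s=\pm1$. This recovers the universal isomorphisms and Tyurin's. By unimodularity it also gives

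$$\Lambda_{v,p}=\Lambda_p\ \text{ if }p\nmid r,\qquad \Lambda_{v,p}=\sigma_H\Lambda_p\ \text{ if }p\nmid s .$$

Now let $v$ be fine and $p\mid\gcd(r,s)$. Choose $D\in N$ with $p\nmid H\cdot D$. Then $\langle H,D\rangle$ is unimodular at $p$, so $\Sigma_p=\Gamma_p$. The last entry of $T_Dv$ is prime to $p$, so $\Lambda_{v,p}=\sigma_{H+rD}\Lambda_p$.

Extend isometries of $N\otimes\mathbb Q_p$ by the identity on $T$. For every $p$ we have found $a_p\in O(N\otimes\mathbb Q_p)$, equal to 1 for $p\nmid r$, such that

$$\Lambda_{v,p}=a_p\Lambda_p,\qquad \mathrm{ds}(a_p)\in(1,r)\,c_p(v)\,\Sigma_p. \tag{1}$$

In particular, the transcendental lattice of $\Lambda_v$ is $T$.

For $p\nmid rs$ we have $(-1,rs)\in\Sigma_p$. Therefore, for fine $v$,

$$C(\epsilon,\eta)\iff(\epsilon,\eta)\,c_p(v)\in\Sigma_p\ \text{ for all }p. \tag{2}$$

The coset $a_pK_p$ depends only on $\Lambda_v$. So (1) and (2) show that $T_D$ preserves each $C(\epsilon,\eta)$. By definition, $\delta$ exchanges $C(\epsilon,\eta)$ and $C(-\epsilon,\eta)$.

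**The homomorphism $\omega$.** For $g\in G$ choose extensions $\tilde g_p=h_p\oplus g\in O(\Lambda_p)$. Lemma 1, applied to $\Lambda$, gives $\mathrm{ds}(\tilde g_p)\in\Gamma_p$. Two extensions differ by an element of $K_p$. So $\omega(g)=(\mathrm{ds}(\tilde g_p))_p$ defines a homomorphism $G\to E(N)$.

The spinor norm of $-1_\Lambda$ is a rational square class that is a unit at every prime, hence is $\pm1$. So $\omega(-1)=1$. Since $G$ is cyclic and $E(N)$ is killed by 2, the last assertion of Theorem B follows.

**The criterion.** Let $w$ have first entry $r'$, and choose $b_p$ for $w$ as in (1). By the Torelli theorem, $M_X(v)\cong M_X(w)$ if and only if $(f\oplus g)\Lambda_v=\Lambda_w$ for some $g\in G$ and $f\in O(N\otimes\mathbb Q)$. For fixed $g$ this means

$$f\in\Omega_p:=b_ph_pK_pa_p^{-1}\quad\text{for all }p .$$

By Lemma 1 and (1),

$$\mathrm{ds}(\Omega_p)=(1,rr')\,\mathrm{ds}(g)\cdot c_p(v)\,c_p(w)\,\mathrm{ds}(\tilde g_p)\,\Sigma_p .$$

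The factor $(1,rr')\,\mathrm{ds}(g)$ is rational and independent of $p$. By (SA), $f$ exists if and only if a single rational class lies in $c_p(v)c_p(w)\mathrm{ds}(\tilde g_p)\Sigma_p$ for all $p$. Such a class is a unit everywhere, so it belongs to $\{\pm1\}^2$. Thus $f$ exists exactly when $c(v)c(w)\omega(g)=1$.

Finally, $w=(1,H,rs)$ has $M_X(w)\cong X$ and $c(w)=1$. ∎

Together with (2), this proves the equivalence of statements 1 and 2 of Theorem A.

## 5. Factorization into universal isomorphisms

The next lemma is a case of the classical theory of spinor exceptions (see [Kn]). We include the proof.

**Lemma 2.** *Let $L$ be hyperbolic of rank at least 3, and suppose its quadratic form represents $\eta=\pm1$ over every $\mathbb Z_p$. Then it represents $\eta$ over $\mathbb Z$ in each of these cases:*

* *the rank is at least 4;*
* *$\eta=1$;*
* *some odd prime $\ell$ has $k_\ell(L)\ge2$ and divides $\det L$ to an odd power.*

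*Proof.* By Hasse–Minkowski, choose $e\in L\otimes\mathbb Q$ of value $\eta$. We apply (SA) to $\Omega_p=\{f:fe\in L_p\}$. By Witt's theorem, $\Omega_p$ contains a rotation $f_p$, which we take to be 1 for almost all $p$. Moreover $\Omega_p\supset SO(L_p)\,f_p\,SO(e^\perp\otimes\mathbb Q_p)$.

In rank at least 4, the last group has all spinor norms, so $\tau=(1,1)$ works.

In rank 3, put $\Delta=-\det e^\perp$. The spinor norms of that group are the $t$ with Hilbert symbol $(t,\Delta)_p=1$. So we need $t\in\mathbb Q^\times$ with $(t,\Delta)_p=(\theta(f_p),\Delta)_p$ for all finite $p$. Locally realizable Hilbert symbols, almost all trivial, can be prescribed provided their product over all places is 1 [Se, III, Theorem 4].

If $\eta=1$, then $\Delta<0$, and we can choose the symbol at infinity to make the product 1. In the last case, $\Delta$ has odd valuation at $\ell$. A suitable product of two reflections of $L_\ell$ has a non-square unit as its spinor norm. Multiplying $f_\ell$ by it reverses the symbol at $\ell$, so again the product can be made 1. ∎

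We apply this to the even lattice $L_v=\mathbb ZH+rN$ with the form $Q/r$, whose values are those of $F_v$. We use two observations.

* **(L1)** If $p\nmid r$, then $F_v$ represents $\eta$ over $\mathbb Z_p$ if and only if $\eta r\in V_p$.
* **(L2)** If $p\mid r$ and $p\nmid H\cdot D$ for some $D$, then the binary form $F_v(x,yD)$ has unit discriminant at $p$. So $k_p(L_v)\ge2$, and $F_v$ represents all $p$-adic units.

The following is the theorem of [N2] and [MN]. It has a short proof in the present language.

**Lemma 3.** *If $F_v$ takes a value $\eta=\pm1$, then $T_D\nu_xv=(r,h,\eta)$ for some $x,D,h$, and so $M_X(v)\cong X$. Conversely, let $X$ be general with $\rho\le2$, let $H$ be primitive, and suppose $M_X(v)\cong X$. Then $F_v$ or $F_{\delta v}$ takes a value $\pm1$.*

*Proof.* If $F_v(x,D)=\eta$, then $\gcd(x,r)=1$. Replacing $(x,D)$ by $(x+kr,D-kH)$, we may assume $x>0$. Then $T_D\nu_xv=(r,xH+rD,\eta)$.

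Conversely, $v$ is fine and $G=\{\pm1\}$, so $\Lambda_v=f\Lambda$ for some $f\in O(N\otimes\mathbb Q)$. Replacing $(v,f)$ by $(\delta v,\sigma_Hf)$ if necessary, assume $\det f=-1$. Since $\rho\le2$, we have $f=\sigma_h$ with $h\in N$ primitive. As $h\cdot\Lambda=H\cdot\Lambda=\mathbb Z$,

$$\Lambda+\mathbb Z\,h/Q(h)=\Lambda+\sigma_h\Lambda=\Lambda+\Lambda_v=\Lambda+\mathbb Z\,H/r .$$

Hence $Q(h)=\pm r$ and $h\in\mathbb ZH+rN$. ∎

**End of the proof of Theorem A.** Statement 3 implies statement 1 by §4. Assume statement 2. Applying $\delta$ if necessary, we may assume $C(-1,\eta)$. Then $V_p\neq\emptyset$ for $p\nmid r$.

*Step 1.* We make the last entry $F_v(1,D_1)$ of $T_{D_1}v$ prime to $2\det N$. At a prime $p\nmid r$ this is possible because $V_p\ne\emptyset$. At a prime $p\mid r$ it is possible because $v$ is fine. Combine these choices by the Chinese remainder theorem, and add a large multiple of $(2\det N)H$ to $D_1$ to make the entry positive. Rename the result $v=(r,H,s)$. It still satisfies $C(-1,\eta)$.

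*Step 2.* Let $p\mid2\det N$. Then $\eta s\in\Sigma_p^+$. We claim there are $x_p,y_p\in N_p$ such that $n(x_p,y_p)$ is a unit in the class of $\eta s$.

If $V_p\ne\emptyset$, write this class as $Q(y)Q(z)$ and put $x=(z-y)/Q(y)$. Then $n(x,y)=Q(z)/Q(y)$.

Let $V_p=\emptyset$. The class 1 is $n(0,0)$, and the proof of Lemma 1 realizes every other class except 5 in the third row of the table. There, if $x\cdot y\equiv2\pmod4$, then $n(2x,y)\equiv5\pmod8$. This proves the claim.

Also choose a prime $\ell\nmid2s\det N$. Since $N_\ell$ contains a hyperbolic plane, there is $y_\ell\in N_\ell$ with $Q(y_\ell)=\ell$. Let $S$ consist of $\ell$ and the primes dividing $2\det N$.

The conditions $H'\equiv H \pmod{sN}$ and $H'\equiv sy_p\pmod{p^3N_p}$ for $p\in S$ define a coset $H_0+mN$, where $m=s\prod_{p\in S}p^3$. Choose $H'$ in this coset with $Q(H')>0$ and $H'\notin pN$ for all $p\nmid m$.

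To see that this is possible, take a basis of $N$ with $Q(e_1)>0$, and take $H_0$ with second coordinate $a\ne0$. Put $H'=H_0+kme_1$. Choose $k$ large and such that the first coordinate of $H'$ is prime to each prime factor of $a$ not dividing $m$.

Writing $H'=H+sD_2$, we obtain a fine vector

$$v'=\delta T_{D_2}\delta v=(r',H',s),\qquad r'=Q(H')/s .$$

*Step 3.* The form $F_{v'}$ represents $\eta$ over every $\mathbb Z_p$.

For $p\mid2\det N$, we have $F_{v'}(1,x_p)\equiv s\,n(x_p,y_p)\pmod{p^3}$, which is $\eta$ times the square of a unit.

For $p\nmid2r'\det N$, use (L1).

For the remaining primes, $p\mid r'$ and $N_p$ is unimodular. Also $H'\notin pN$: this holds by construction if $p\nmid s$, and by primitivity of $v'$ if $p\mid s$. So (L2) applies.

The prime $\ell$ is of the last kind, and it divides $r'$ exactly once. Thus $k_\ell(L_{v'})\ge2$, and if $\rho=3$ then $\det L_{v'}$ has odd valuation at $\ell$. By Lemma 2, $F_{v'}$ represents $\eta$. Lemma 3 now gives statement 3. ∎

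## 6. Proof of Theorem C

From now on $H$ is primitive. By Lemma 3 and the existence of general surfaces, a pair of rank at most 2 is good if and only if $F_v$ or $F_{\delta v}$ takes a value $\pm1$ on it.

A pair of rank at least 3 is good if and only if $v$ is fine and some $C(\epsilon,\eta)$ holds. Indeed, these conditions pass to larger lattices by Lemma 1, so they suffice by Theorem A. They are necessary in rank at most 19, by Theorem A for a general surface. In rank 20, fineness is necessary and every $C(\epsilon,\eta)$ holds, since $k_p\ge18$.

A value $F_v(x,D)$ is already taken on the primitive closure of $\langle H,D\rangle$. The description of critical lattices of rank 3 follows.

**Lemma 4.** *Let $2\le m<\operatorname{rk}N$, and let $S$ be the set of primes dividing $2rs\det N$. Suppose $m$ vectors of $N_p$ are given for each $p\in S$. Then there is a primitive sublattice $M\ni H$ of rank $m+1$ such that:*

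* *for $p\in S$, $M$ contains vectors congruent to the given ones modulo $p^3$;*
* *for $p\notin S$, $k_p(M)\ge2$.*

*Proof.* Choose $x_1,\dots,x_m\in N$ satisfying the congruences, with $x_1\notin\mathbb QH$. Since $H^\perp$ is definite, $\det\langle H,x_1\rangle\ne0$. At each of the finitely many $p\notin S$ dividing this determinant, $N_p$ is unimodular and $H^2$ is a unit. We may therefore impose on $x_2$ a further congruence making $\langle H,x_2\rangle$ unimodular at $p$. Take any primitive $M$ of rank $m+1$ containing $H$ and the $x_i$. ∎

Let $N$ be good of rank at least 4, satisfying $C(\epsilon,\eta)$. We choose the vectors in Lemma 4 so that $M$ is good.

For $p\mid\gcd(r,s)$, one vector $D$ with $p\nmid H\cdot D$ suffices. It ensures fineness at $p$ and $\Sigma_p(M)=\Gamma_p$.

For the other $p\in S$, by (2) we need the single element $(\epsilon,\eta)c_p(v)\in\Sigma_p(N)$ to lie in $\Sigma_p(M)$. Every nontrivial element of $\Sigma_p^+$ has the form $Q(x)Q(y)$ or, when $V_p=\emptyset$, the form $n(x,y)$. Every element of $\Sigma_p^-$ has the form $Q(x)$, with one exception. If $\#V_2=3$, the element of $U_2\setminus V_2$ is the product of the three values.

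So three vectors always suffice, and a critical lattice has rank at most 4. Outside the exception, two vectors suffice.

**Necessity of (C1) and (C2).** Let $N$ be critical of rank 4. Then two vectors cannot suffice at $p=2$. So $r$ and $s$ are not both even; say $r$ is odd. Every valid pair $(\epsilon,\eta)$ must fall under the exception, which means

$$\#V_2=3,\qquad\epsilon=-1,\qquad\eta r\notin V_2 .$$

This determines the pair and proves (C2).

Since $V_2\ne U_2$, all inner products are even. If $s$ were odd, $H$ would supply one of the three values, and two more vectors would suffice. So $s$ is even.

If $Q(x)$ is odd, then so is $Q(x+H)$. These two values agree modulo 8, since otherwise $x$ and one more vector would suffice. Thus $H\cdot x\equiv-rs\pmod8$. Applying this to $-x$ as well gives $4\mid s$, and (C1) follows.

**Sufficiency.** Assume that $v$ is fine and that (C1) and (C2) hold, so $N$ is good. If $N$ is not critical, it has a good primitive sublattice of rank 3. Write this sublattice as $M=\mathbb ZH+B$, with $B$ of rank 2.

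By (C1), adding multiples of $H$ changes neither the parity of $Q$ nor its odd values modulo 8. So $V_2(M)=V_2(B)$.

If this set is nonempty, then $Q$ on $B\otimes\mathbb Z_2$ diagonalizes as $ux^2+ay^2$ with $u$ odd. Its odd values modulo 8 are $\{u,u+a\}$ for even $a$, and $\{u,u+4,a,a+4\}$ for odd $a$. In no case are there exactly three. Hence

$$\Sigma_2^-(M)=V_2(M)\subset V_2(N).$$

A pair of signs valid for $M$ is valid for $N$, so it is the pair in (C2). This gives $\eta r\in\Sigma_2^-(M)\subset V_2(N)$, a contradiction. ∎

## 7. Proof of Theorem D

On $\mathbb ZH$ we have $F_v(x,yH)=s(x+ry)^2$. So $\mathbb ZH$ is good exactly when $r=1$ or $s=1$, and then it is the only critical lattice.

Assume $r,s>1$. Rank 2 occurs, as is known from [N2]. Take $\langle H,D\rangle$ with $Q(D)\ll0$ and $H\cdot D=1-s-rQ(D)$, so that $F_v(1,D)=1$.

In all the lattices constructed in this section, $H^\perp$ has no vector of square $-2$. So $H$ can be realized as an ample class.

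### 7.1. Rank 3: necessity

Let $N$ be critical of rank 3. By symmetry, assume $C(-1,\eta)$. Neither $F_v$ nor $F_{\delta v}$ represents 1. By Lemma 2, each fails to do so at some prime.

Suppose $s$ is a square. Then $F_v$ represents 1 at all $p\nmid s$, and also at all $p\mid\gcd(r,s)$ by (L2). By (L1), some prime $q$ dividing $s$ but not $r$ has $r\notin V_q$. If $q$ is odd, then $\eta r\in V_q$, which forces $\eta=-1$ and $q\equiv3\pmod4$. So (a) always holds.

Suppose $r$ is a square. In the same way, some prime $q'$ dividing $r$ but not $s$ has $s\notin V_{q'}$. If $q'$ is odd, then $\Sigma_{q'}^+=\{1\}$, so $\eta s$ is a square modulo $q'$. Thus (b) holds unless $\eta=1$ and $q'\equiv3\pmod4$.

In that remaining case we use the conditions with $r$ and $s$ interchanged. The prime $q'$ gives the interchanged (a). Since $\eta=1$, either $s$ is not a square or $q=2$, and this gives the interchanged (b).

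### 7.2. Rank 3: construction

Assume (a) and (b). We construct $H\in N$ with $v$ fine, satisfying $C(-1,-1)$, such that $Q$ represents none of $\pm r,\pm s$. By Theorem C this pair is critical. The value $-r$ will be excluded by quadratic reciprocity, as in known examples of spinor exceptions such as those of [SX].

**Auxiliary primes.** By (P), choose primes $p_i\nmid2rs$ with $\left(\frac{-s}{p_i}\right)=1$ as follows.

* If $s$ is not a square, choose $p_1$ with $\left(\frac{-1}{p_1}\right)=-1$. Otherwise fix $q$ as in (a).
* If $r$ is not a square, choose $p_2$ with $\left(\frac{r}{p_2}\right)=-1$. Otherwise fix $q'$ as in (b).
* If $rs$ is not a square, choose $p_3$ with $\left(\frac{-r}{p_3}\right)=-1$.

Let $S$ consist of the chosen $p_i$ and the primes dividing $2rs$. Choose a prime $b\notin S$ with $\left(\frac{-s}{b}\right)=-1$. Then choose a prime $\ell$ with

$$\ell\equiv1 \pmod{8\textstyle\prod_{p\in S}p},\qquad \ell\equiv-s\pmod b .$$

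By reciprocity, $-1$ and all $p\in S$ are squares modulo $\ell$, while $b$ is not. Pick $\lambda$ with $s\lambda^2\equiv-1\pmod\ell$. Pick $a\in\{1,b\}$ such that $a\lambda$ is a non-square modulo $\ell$.

**The lattice.** On $W=\mathbb Q^3$ put

$$Q(x,y,z)=r(xy-\ell z^2),\qquad H=\big(a,\ (s+\ell)/a,\ 1\big).$$

The signature is $(1,2)$, and $Q(H)=rs$. We define $N\subset W$ by its localizations. Put $N_\ell=\mathbb Z_\ell H+\ell\mathbb Z_\ell^3$, and $N_p=\mathbb Z_p^3$ for $p\notin S\cup\{\ell\}$.

For $p\in S$, the number $\ell$ is a square in $\mathbb Q_p$. By Witt's theorem, $W\otimes\mathbb Q_p$ has a basis $H,f,g$ in which $Q=rs\,t^2+tu-rw^2$. Put $N_p=\langle H,\alpha f,\beta g\rangle$. Its form is $rs\,t^2+\alpha tu-r\beta^2w^2$, with $\alpha,\beta$ chosen as follows.

| $p$ | $(\alpha,\beta)$ | Consequence |
|---|---|---|
| $p_i$ | $(p,p)$ | $V_p=\{rs\}=\{-r\}$ |
| $q$ | $(q^2,1)$ | $-r\in V_q$, and $Q\equiv-rw^2 \pmod{q^2}$ |
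| $q'$ | $(q',1)$ | $V_{q'}=\emptyset$, and $-s\in\Sigma_{q'}^+$ |
| others | $(1,1)$ | $k_p\ge2$, and $H\cdot N_p=\mathbb Z_p$ |

For $q'=2$, we have $\Sigma_2^+=U_2$ because $H\cdot2f=2$.

The lattice $N$ is even, $H$ is primitive in it, and $v$ is fine. Condition $C(-1,-1)$ holds at $p\in S$ by the table. It holds at $\ell$ because $-s$ is a square there, and elsewhere because $N_p$ is unimodular. On $H^\perp$, the form $Q$ is divisible by $\ell$.

**The four values.** The value $r$ is excluded at $p_1$ or $q$. The value $s$ is excluded at $p_2$ or $q'$. If $rs$ is not a square, $-s$ is excluded at $p_3$. The remaining values, namely $-r$ and (when $rs$ is a square) $-s$, have the form $-rm^2$ with $m\in\mathbb Z[1/S]^\times$.

Suppose $h\in N$ has $Q(h)=-rm^2$. Then $h/m=(x,y,z)\in\mathbb Z[1/S]^3$ satisfies

$$xy=\ell z^2-1 .$$

Since $h/m\in N_\ell$, we have $h/m\equiv\pm\lambda H\pmod\ell$. So $x\equiv\pm a\lambda$ is a non-square modulo $\ell$.

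On the other hand, a prime $p\notin S$ dividing the numerator of $x$ satisfies $\ell z^2\equiv1\pmod p$. By reciprocity it is a square modulo $\ell$. So are $-1$ and the primes of $S$. Hence $x$ is a square modulo $\ell$, a contradiction.

### 7.3. Rank 4: necessity

By (2), the valid pairs of signs, if there are any, form a coset of

$$Z=\{\kappa\in\{\pm1\}^2:\ \kappa\in\Sigma_p\text{ for all }p\}.$$

Let $N$ be critical of rank 4, with $r,s,\eta$ as in Theorem C. Then $Z$ is trivial and $\Sigma_2=\Gamma_2$. Call $p$ *active* if $\Sigma_p\ne\Gamma_p$. An active prime is odd, does not divide $\gcd(r,s)$, and has $\Sigma_p^+=\{1\}$.

If an active prime divides $r$, then $\eta s$ is a square modulo it, and (c) holds.

Otherwise $V_p=\{\eta r\}$ at every active prime. Since $(-1,\eta)\notin Z$, the number $r$ is not a square. Since $(-1,1)\notin Z$, the number $\eta r$ is a non-square modulo some active $p$. Either $p\mid s$, or $rs\in V_p$ and so $rs$ is not a square. Thus (d) holds.

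### 7.4. Rank 4: construction

Let $r$ be odd and $4\mid s$. We first choose a sign $\eta$ and a finite set $P$ of odd primes.

In case (c), choose $\eta$ so that $\eta s$ is a square modulo $p_0$. Let $P$ consist of $p_0$ and one prime $p\nmid2rs$ with $\left(\frac{\eta s}{p}\right)=1$.

In case (d), take $\eta=1$ if $rs$ is not a square. Otherwise choose $\eta$ so that $\eta r$ is a non-square modulo $p_0$. For each $b\in\{-1,\ \eta r,\ -\eta r\}$, put into $P$ a prime $p\nmid2rs$ with

$$\left(\frac{\eta s}{p}\right)=1,\qquad\left(\frac bp\right)=-1 .$$

By (P) this is possible, except when $b=\eta r$ and $rs$ is a square. In that case use $p_0$ instead.

Let $S$ consist of $P$ and the primes dividing $2rs$. On $\mathbb Z^4$, with basis $H,e_1,e_2,e_3$ and coordinates $t,x,y,z$, prescribe $Q(H)=rs$ and the following congruences modulo $p^3$ for $p\in S$:

$$Q\equiv rs\,t^2+\begin{cases}s\,tx-\eta r(x^2+2y^2+2z^2)&p=2,\\ 0&p\in P,\ p\nmid s,\\ \eta r\,x^2&p\in P,\ p\mid s,\\ tx&\text{otherwise.}\end{cases}$$

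Choose the off-diagonal coefficients first. Then choose $Q(e_1),Q(e_2),Q(e_3)$ in turn, so negative that the $e_i$ span a negative definite lattice. When choosing $Q(e_2)$, also require $\langle H,e_2\rangle$ to be unimodular at each $p\notin S$ dividing $\det\langle H,e_1\rangle$.

The resulting lattice $N$ is hyperbolic, $v$ is fine, and $k_p\ge2$ for $p\notin S$. On $H^\perp$, the form $Q$ is divisible by each prime of $P$ that does not divide $rs$.

The value of $Q$ is odd exactly when $x$ is odd, and then $st(rt+x)\equiv0\pmod8$. Hence

$$V_2=-\eta r\,\{1,3,5\}=U_2\setminus\{\eta r\},$$

and (C1) holds. Condition $C(-1,\eta)$ holds at every prime by construction.

It remains to see that $Z$ is trivial. In case (c), $\Sigma_{p_0}$ is trivial. In case (d), $\Sigma_p=\{(1,1),(-1,\eta r)\}$ for $p\in P$. The primes chosen for $b=-1,\ \eta r,\ -\eta r$ exclude $(1,-1)$, $(-1,1)$ and $(-1,-1)$ respectively.

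So (C2) holds, and $N$ is critical by Theorem C. ∎

## References

[HLOY] S. Hosono, B. Lian, K. Oguiso, S.-T. Yau, *Fourier–Mukai number of a K3 surface*, CRM Proc. Lecture Notes 38 (2004).

[Hu] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge University Press, 2016.

[Kn] M. Kneser, *Darstellungsmaße indefiniter quadratischer Formen*, Math. Z. 77 (1961).

[Ma] S. Ma, *Fourier–Mukai partners of a K3 surface and the cusps of its Kähler moduli*, arXiv:0804.4047.

[MM] R. Miranda, D. Morrison, *The number of embeddings of integral quadratic forms I, II*, Proc. Japan Acad. 61 (1985) and 62 (1986); *Embeddings of integral quadratic forms*, manuscript, 2009.

[MN] C. Madonna, V. Nikulin, *Explicit correspondences of a K3 surface with itself*, Izv. Math. 72 (2008), 497–508; see also arXiv:math/0606289.

[Mu] S. Mukai, *On the moduli space of bundles on K3 surfaces I*, in: Vector bundles on algebraic varieties, Tata Institute, 1987, 341–413.

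[N1] V. Nikulin, *Integral symmetric bilinear forms and some of their geometric applications*, Math. USSR Izv. 14 (1980), 103–167.

[N2] V. Nikulin, *On correspondences of a K3 surface with itself. II*, arXiv:math/0309348.

[N3] V. Nikulin, *Self-correspondences of K3 surfaces via moduli of sheaves*, in: Algebra, Arithmetic, and Geometry II, Birkhäuser, 2009. Problem numbers refer to arXiv:math/0609233.

[N4] V. Nikulin, *Self-correspondences of K3 surfaces via moduli of sheaves and arithmetic hyperbolic reflection groups*, arXiv:0810.2945.

[OM] O. T. O'Meara, *Introduction to quadratic forms*, Springer, 1963.

[Se] J.-P. Serre, *A course in arithmetic*, Springer, 1973.

[SX] R. Schulze-Pillot, F. Xu, *Representations by spinor genera of ternary quadratic forms*, Contemp. Math. 344 (2004).
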